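\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\N}{\mathcal{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Fq}{\mathbb{F}_q}
\DeclareMathOperator{\con}{\overline{con}}

\title{A Counting Proof of the Duality Between Entropy Functions and Network Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chan and Grant showed that a fixed network can test whether a set function $h$ is an entropy function. With source rates and link capacities depending linearly on $h$, their network has a zero-error code if and only if $h$ is the entropy function of quasi-uniform random variables. Their proof determines the joint entropies of certain link messages by an induction through butterfly-like subnetworks. We prove the duality by a single pigeonhole count, using a network with one broadcast message and two receivers for each nonempty subset of the variables. No induction or information inequality is needed. The same comparison of bounds gives the dualities for almost entropic functions, linear codes and the linear programming bound. A separate short argument proves all of these statements for the original network as well.
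\end{abstract}

\section{Introduction}

The joint entropies of $N$ random variables form a function on the subsets of $\{1,\dots,N\}$. The set $\Gamma^*$ of such functions governs the inequalities available for converse theorems. For $N\ge4$ its closure $\bar\Gamma^*$ is smaller than the cone $\Gamma$ of polymatroids~\cite{ZY98} and is not polyhedral~\cite{Matus}. This matters for network coding~\cite{ACLY}, because the capacity region of a multi-source network is expressed through $\Gamma^*$~\cite{YYZ}.

Chan and Grant~\cite{CG}, extending a four-variable example~\cite{CG07}, proved that this dependence cannot be avoided. Their main theorem provides, for each $N$, a network and a linear map $\T$ from set functions to rate-capacity tuples, such that $\T(h)$ is admissible exactly when $h$ is quasi-uniform. Correspondingly, $\T(h)$ is achievable exactly when $h$ is almost entropic.

The work in their proof lies in forcing link messages $V_1,\dots,V_N$ to satisfy $H(V_\alpha)\le h(\alpha)$. A receiver can demand only sources, so it cannot simply be asked to reproduce $V_\alpha$. They overcome this with a butterfly-like subnetwork for every pair $(\alpha,i)$ with $i\notin\alpha$, a series of six lemmas, and an induction on $|\alpha|$. A later construction of theirs~\cite{CG08} (see also~\cite{CG12}) has only two sessions. It retains subnetworks indexed by $(\alpha,i)$ and appeals to the same induction.

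We look for $h$ in the \emph{sources}, conditioned on one broadcast message. Sources can be demanded directly. One receiver then bounds the number of values taken by a group of sources, and a second bounds how often each value occurs. The pigeonhole principle makes both bounds tight, which is precisely quasi-uniformity.

Several ingredients come from earlier work. The link of capacity $h(\N)-h(\alpha)$ and the code used on it are from~\cite{CG}, and the total source rate $h(\N)+\sum_i h(i)$ appears in~\cite{CG08}. Broadcasting a codeword masked by independent sources is the device by which El Rouayheb, Sprintson and Georghiades~\cite{ESG} reduce linear representation of matroids to index coding; see~\cite{MR} for polymatroids. Effros, El Rouayheb and Langberg~\cite{EEL} analyze nonlinear index codes by fixing the value of the broadcast. Blasiak, Kleinberg and Lubetzky~\cite{BKL} bound index codes through the joint entropies of sources with the broadcast. What we add is the pair of receivers that turns the duality into a count.

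Section~\ref{sec:model} fixes the model. Section~\ref{sec:duality} gives the construction and the dualities. The proof of the main result, Theorem~\ref{thm:first}, is complete by itself in Section~\ref{sec:first}. Section~\ref{sec:original} treats the particular network of~\cite{CG}, and Section~\ref{sec:implications} recalls the consequences. The Appendix contains the polymatroid constructions. No result of~\cite{CG} is assumed.

\emph{Notation:} Logarithms are binary. We write $\N=\{1,\dots,N\}$, and $\alpha$ denotes a nonempty subset of $\N$. The symbol $X_\alpha$ is the tuple $(X_i:i\in\alpha)$, while $A_{[\alpha]}$ is one variable labelled by $\alpha$. The alphabet size of a variable $U$ is $|U|$. Set functions $h:2^\N\to\mathbb R$ satisfy $h(\emptyset)=0$.

\section{Networks, Codes and Capacity}\label{sec:model}

We use the model of~\cite{CG}. A network is a directed acyclic graph with a set of sessions. Each session originates at one node and is demanded by some receivers. In a network code, the sessions $s$ produce independent symbols $U_s$, uniform on finite alphabets. Each edge $e$ carries a function $U_e$ of the symbols available at its tail. The probability that some receiver decodes wrongly is $P_e$. A code is \emph{linear} if its alphabets are vector spaces over $\Fq$ and its edge functions are linear.

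\begin{definition}
A tuple $(\lambda,\omega)$ of source rates and edge capacities is \emph{admissible} if some zero-error code has $\log|U_s|\ge\lambda_s$ and $\log|U_e|\le\omega_e$ for all $s,e$. It is \emph{achievable} if there are codes with $P_e\to0$ and constants $r(n)>0$ such that
\[
\liminf_n\frac{\log|U_s^{(n)}|}{r(n)}\ge\lambda_s,\qquad
\limsup_n\frac{\log|U_e^{(n)}|}{r(n)}\le\omega_e .
\]
It is \emph{asymptotically admissible} if these codes can be taken to be zero-error.
\end{definition}

The three sets of tuples are $\Upsilon^0$, $\Upsilon^\epsilon$ and $\Upsilon^\infty$, respectively. A subscript $L(q)$ restricts them to linear codes.

\begin{definition}
Finite random variables $V_1,\dots,V_N$ are \emph{quasi-uniform} if every $V_\alpha$ is uniform on its support. Their entropy functions form the set $\Gamma^*_Q$. The subset $\Gamma^*_{L(q)}$ arises when the $V_i$ are linear functions of a uniform vector over $\Fq$.
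\end{definition}

As $\Gamma^*_{L(q)}$ is closed under addition, the closed convex cone $\con(\Gamma^*_{L(q)})$ consists of the limits of $h_n/r(n)$ with $h_n\in\Gamma^*_{L(q)}$. The analogous fact for $\bar\Gamma^*$ is standard. As in~\cite{CG}, it is needed only for the asymptotic form of the duality.

\begin{proposition}[\cite{ZY97,CY}]\label{prop:approx}
The set $\bar\Gamma^*$ is a closed convex cone. Each of its members is a limit of functions $h_n/r(n)$ with $h_n\in\Gamma^*_Q$ and $r(n)>0$.
\end{proposition}

A \emph{polymatroid} is a non-decreasing submodular set function $H$ with $H(\emptyset)=0$. Put $H(Y|Y')=H(Y\cup Y')-H(Y')$, and call $Y$ a function of $Y'$ when this vanishes. The basic Shannon inequalities hold with these conventions.

\begin{definition}[LP bound]\label{def:LP}
A tuple $(\lambda,\omega)$ belongs to $\Upsilon_{LP}$ if there is a polymatroid $H$ on the session and edge symbols with the following properties. Each edge is a function of the symbols at its tail, and each demand is a function of its receiver's inputs. The sessions are independent, meaning that $H$ is additive on them. Finally, $H(U_s)\ge\lambda_s$ and $H(U_e)\le\omega_e$.
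\end{definition}

\section{Entropy Functions, Network Codes and Duality}\label{sec:duality}

\subsection{Constructing the multicast problem}

Given a set function $h$, put $\sigma=\sum_{i\in\N}h(i)$ and $m_\alpha=2^{h(\alpha)}$. The network $\G^\circ$ has sessions $X=(X_0,X_1,\dots,X_N)$, each originating at its own node. The rate of $X_0$ is $h(\N)$, and the rate of $X_i$ is $h(i)$ for $i\in\N$. An encoder node receives all sessions and has the following outgoing edges.
\begin{center}
\begin{tabular}{lll}
\hline
Message & Capacity & Head of the edge\\
\hline
$C$ & $\sigma$ & a relay node\\
$A_{[\alpha]}$ & $h(\alpha)$ & receiver $a_\alpha$, one for each $\alpha$\\
$B_{[\alpha]}$ & $h(\N)-h(\alpha)$ & receiver $b_\alpha$, one for each $\alpha$\\
\hline
\end{tabular}
\end{center}
The relay has an edge to every receiver. For $i\in\alpha$, the node of $X_i$ has an edge to $b_\alpha$. Every edge outside the table has as its capacity the rate or capacity of the one symbol available at its tail, so that it can forward this symbol.

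Receiver $a_\alpha$ demands $X_\alpha$, and receiver $b_\alpha$ demands all of $X$. Correct decoding therefore requires that
\begin{align}
&(C,A_{[\alpha]})\ \text{determines}\ X_\alpha, \label{eq:a}\\
&(C,B_{[\alpha]},X_\alpha)\ \text{determines}\ X. \label{eq:b}
\end{align}
The topology and the demands depend on $N$ alone. The tuple $\T(h)$ of rates and capacities is linear in $h$.

\subsection{First Duality: Entropy functions and network codes}\label{sec:first}

\begin{theorem}\label{thm:first}
On $\G^\circ$, every set function $h$ satisfies
\[
h\in\Gamma^*_Q\iff\T(h)\in\Upsilon^0 .
\]
\end{theorem}

\begin{IEEEproof}[Proof that admissibility implies quasi-uniformity]
There are at least $2^\sigma m_\N$ source tuples and at most $2^\sigma$ values of $C$. Hence $C$ is constant on some set $F$ of at least $m_\N$ source tuples. By~\eqref{eq:a}, $X_\alpha$ takes at most $m_\alpha$ values on $F$. By~\eqref{eq:b}, each value is taken at most $m_\N/m_\alpha$ times. Since $|F|\ge m_\N$, both bounds are attained: $X_\alpha$ takes exactly $m_\alpha$ values on $F$, all equally often. Under the uniform distribution on $F$, the variables $X_1,\dots,X_N$ are thus quasi-uniform with entropy function $h$.
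\end{IEEEproof}

\begin{IEEEproof}[Proof that quasi-uniformity implies admissibility]
Let $V=(V_1,\dots,V_N)$ be quasi-uniform with entropy function $h$. Identify the support of $V_i$ with the cyclic group of order $m_i$. Take $X_0=V$, and let each $X_i$ be independent and uniform on the $i$th group. Each value of $V_\alpha$ is shared by exactly $m_\N/m_\alpha$ values of $V$, which we number in any order. Send
\begin{equation}\label{eq:code}
C=(X_i+V_i)_{i\in\N},\qquad A_{[\alpha]}=V_\alpha,\qquad
B_{[\alpha]}=\text{the number of $V$, given $V_\alpha$},
\end{equation}
and let all other edges forward. The alphabets have exactly the prescribed sizes. Receiver $a_\alpha$ subtracts $V_\alpha$ from the coordinates of $C$ in $\alpha$ and obtains $X_\alpha$. Receiver $b_\alpha$ subtracts $X_\alpha$ and obtains $V_\alpha$. It then finds $X_0=V$ from $B_{[\alpha]}$, and every $X_i$ from $C$.
\end{IEEEproof}

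To allow errors, we count only the tuples that are decoded correctly.

\begin{theorem}\label{thm:asymptotic}
On $\G^\circ$,
\[
h\in\bar\Gamma^*\iff\T(h)\in\Upsilon^\infty\iff\T(h)\in\Upsilon^\epsilon .
\]
\end{theorem}

\begin{IEEEproof}
If $h\in\bar\Gamma^*$, apply the code~\eqref{eq:code} to the functions $h_n$ of Proposition~\ref{prop:approx}. Linearity of $\T$ gives $\T(h)\in\Upsilon^\infty\subseteq\Upsilon^\epsilon$.

Conversely, consider a code with $P_e<1$. There is a set $F$ of at least $(1-P_e)|X|/|C|$ correctly decoded tuples on which $C$ is constant. Let $g$ be the entropy function of $X_1,\dots,X_N$ under the uniform distribution on $F$. As before, $X_\alpha$ takes at most $|A_{[\alpha]}|$ values on $F$, each at most $|B_{[\alpha]}|$ times. So
\begin{equation}\label{eq:squeeze}
\log|F|-\log|B_{[\alpha]}|\ \le\ g(\alpha)\ \le\ \log|A_{[\alpha]}| .
\end{equation}
Either $\log|X|\ge1$ or $P_e=0$, and in both cases
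\[
\log|F|\ge\bigl(1+\log(1-P_e)\bigr)\log|X|-\log|C| .
\]
Along a sequence of codes achieving $\T(h)$, this gives $\liminf_n\log|F_n|/r(n)\ge h(\N)$. By~\eqref{eq:squeeze}, $g_n/r(n)\to h$. Hence $h\in\bar\Gamma^*$.
\end{IEEEproof}

\subsection{Second Duality: Linear codes}

\begin{theorem}\label{thm:linear}
On $\G^\circ$,
\begin{gather*}
h\in\Gamma^*_{L(q)}\iff\T(h)\in\Upsilon^0_{L(q)},\\
h\in\con(\Gamma^*_{L(q)})\iff\T(h)\in\Upsilon^\infty_{L(q)}\iff\T(h)\in\Upsilon^\epsilon_{L(q)} .
\end{gather*}
\end{theorem}

\begin{IEEEproof}
In a linear code, a demand that is not determined by its receiver's inputs is conditionally uniform on at least two values. A linear code with $P_e<1/2$ can therefore be decoded without error. In the two preceding proofs we may then take $F=\ker C$, which has at least $|X|/|C|$ elements. The $X_i$ are linear functions on this space, so their entropy function lies in $\Gamma^*_{L(q)}$. This gives the implications from codes to functions.

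If $h\in\Gamma^*_{L(q)}$, the supports of $V$ and of each $V_\alpha$ are vector spaces. In~\eqref{eq:code} use vector addition, and let $B_{[\alpha]}$ be a linear projection of $V$ onto the kernel of $V\mapsto V_\alpha$. This kernel has $m_\N/m_\alpha$ elements, and $(V_\alpha,B_{[\alpha]})$ determines $V$. The code is linear, and the asymptotic statement follows by taking limits.
\end{IEEEproof}

\subsection{Third Duality: Polymatroids and the LP bound}

\begin{theorem}\label{thm:LP}
On $\G^\circ$,
\[
h\in\Gamma\iff\T(h)\in\Upsilon_{LP}.
\]
\end{theorem}

\begin{IEEEproof}
Let $H$ be as in Definition~\ref{def:LP}. Then $H(X|C)\ge H(X)-H(C)\ge h(\N)$, and~\eqref{eq:a} and~\eqref{eq:b} give
\[
h(\alpha)\le H(X|C)-H(B_{[\alpha]})\le H(X_\alpha|C)\le H(A_{[\alpha]})\le h(\alpha).
\]
Thus $h(\alpha)=H(X_\alpha|C)$, which is a polymatroid. The other direction imitates~\eqref{eq:code} and is given in the Appendix.
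\end{IEEEproof}

\section{The Network of Chan and Grant}\label{sec:original}

The theorems of~\cite{CG} are stated for a particular network $\G^\dagger$. This section proves them for that network too. Its inductive structure is built into the topology, but the induction step reduces to three estimates.

The network has a session $S_{[\alpha]}$ of rate $h(\alpha)$ for each $\alpha$. From $S=S_{[\N]}$ it computes messages $V_i$ of capacity $h(i)$, which are forwarded to three kinds of subnetwork. The names $W,W',\dots$ are local to each subnetwork.
\begin{itemize}
\item \emph{Type 0}, for each $\alpha$. A receiver decodes $S_{[\alpha]}$ from one edge of capacity $h(\alpha)$.
\item \emph{Type 1}, for each $\alpha$. A receiver decodes $S$ from two messages. The first, $W$, is computed from $S$ and has capacity $h(\N)-h(\alpha)$. The second, $W'$, is computed from $V_\alpha$ and has capacity $h(\alpha)$.
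\item \emph{Type 2}, for each $\alpha$ and $i\in\N\setminus\alpha$. Write $K=S_{[\alpha]}$. One receiver decodes $S$ from $(W,W',K)$, and another decodes $K$ from $(W,W^*)$. The messages are as follows.
\end{itemize}
\begin{center}
\begin{tabular}{lcccc}
\hline
Message & $W$ & $W'$ & $W''$ & $W^*$\\
Computed from & $V_\alpha,K$ & $S$ & $V_\alpha,V_i$ & $W'',V_i$\\
Capacity & $h(\alpha)$ & $h(\N)-h(\alpha)$ & $h(\alpha\cup\{i\})-h(i)$ & $h(\alpha)$\\
\hline
\end{tabular}
\end{center}
An intermediate edge, called $W^{**}$ in~\cite{CG}, carries $V_\alpha$ in the codes below and plays no part in the converse.

\begin{lemma}\label{lem:original}
If $H$ satisfies Definition~\ref{def:LP} for $\T(h)$ on $\G^\dagger$, then $H(V_\alpha)=h(\alpha)$ for all $\alpha$.
\end{lemma}

\begin{IEEEproof}
Type 1 gives $H(V_\alpha)\ge H(S)-H(W)\ge h(\alpha)$. The reverse inequality holds for singletons by the capacity of $V_i$. Assume it for $\alpha$, and consider the type 2 subnetwork $(\alpha,i)$. The session $K$ is independent of $S$, and hence of $(V_\alpha,W^*)$. The two receivers give
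\begin{align*}
H(W|K)&\ge H(S)-H(W')\ge h(\alpha),\\
H(W|K,W^*)&=H(W|W^*)-H(K)\le0 .
\end{align*}
So $W$ is a function of $(K,W^*)$, as well as of $(K,V_\alpha)$. Therefore
\[
H(V_\alpha|W^*)=H(V_\alpha|K,W^*)\le H(V_\alpha|K,W)=H(V_\alpha)-H(W|K)\le0 .
\]
Thus $(W'',V_i)$ determines $V_\alpha$, and $H(V_\alpha,V_i)\le H(W'')+H(V_i)\le h(\alpha\cup\{i\})$.
\end{IEEEproof}

\begin{theorem}\label{thm:original}
Theorems~\ref{thm:first}--\ref{thm:LP} also hold on $\G^\dagger$.
\end{theorem}

\begin{IEEEproof}
Lemma~\ref{lem:original} shows at once that $\T(h)\in\Upsilon_{LP}$ implies $h\in\Gamma$. Applied to a zero-error code, it gives $H(V_\alpha)=h(\alpha)$. By type 1, each value of $V_\alpha$ has probability at most $|W|/|S|\le2^{-h(\alpha)}$. Together these force $V_\alpha$ to be uniform on its support.

For a sequence of codes achieving $\T(h)$, Fano's inequality bounds the entropy of a demand $U_s$, given its receiver's inputs, by $o(1)\log|U_s|$. The type 0 edges then show that the entropy functions of the codes, divided by $r(n)$, are bounded. Any limit point satisfies Definition~\ref{def:LP}. By Lemma~\ref{lem:original}, $h$ is a limit of normalized entropy functions of $V_1,\dots,V_N$. If the codes are linear, these entropy functions lie in $\Gamma^*_{L(q)}$.

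For the other direction we use the code of~\cite{CG}. Let $S=V$ be quasi-uniform with entropy function $h$, and let each other $S_{[\alpha]}$ be uniform on $m_\alpha$ values. Take $B_{[\alpha]}$ from~\eqref{eq:code}. Type 0 forwards its session, and type 1 sends $W=B_{[\alpha]}$ and $W'=V_\alpha$. Type 2 sends
\[
W=V_\alpha+K \bmod m_\alpha,\qquad W'=B_{[\alpha]},\qquad W^*=V_\alpha,
\]
and $W''$ numbers $V_{\alpha\cup\{i\}}$ among the values with the given $V_i$. All capacities are met, and $W^*$ can be computed from $(W'',V_i)$. The receivers decode by subtracting $K$ or $W^*$ from $W$. Vector addition and projections give the linear version, as in Theorem~\ref{thm:linear}, and limits give the asymptotic versions. The polymatroid version is in the Appendix.
\end{IEEEproof}

Lemma~\ref{lem:original} exhibits $h$ as a restriction of $H$. Hence $h$ satisfies the Ingleton inequalities whenever $H$ does, which is the one-way statement~\cite[Theorem 6]{CG}.

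\section{Implications}\label{sec:implications}

The consequences drawn in~\cite{CG} apply to $\G^\circ$ with $N=4$, a network with five sessions and thirty receivers. Its region $\Upsilon^\epsilon$ is not polyhedral, since its preimage under the linear map $\T$ is $\bar\Gamma^*$, which is not polyhedral~\cite{Matus}. In particular, the LP bound is not tight. There are also entropy functions that violate the Ingleton inequality~\cite{ZY98}, which holds on $\con(\Gamma^*_{L(q)})$ for every $q$. By Theorems~\ref{thm:asymptotic} and~\ref{thm:linear}, their tuples are achievable, but not by linear codes.

\section{Conclusion}

Quasi-uniformity says that each coordinate projection of a finite set has fibres of equal size. A network can enforce this with two links per projection, one limiting the image and one limiting the fibres. When the coordinates are sources and the set is a level set of a broadcast message, both limits are ordinary decoding requirements, and the duality follows by counting.

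\appendices
\section{Direct Parts for the LP Bound}

The proof in~\cite{CG} uses several kinds of extension together with Mat\'u\v{s}'s adhesivity theorem~\cite{MatusAd}. One classical operation suffices, the principal extension~\cite{Lovasz}.

\begin{lemma}\label{lem:extension}
Let $H$ be a polymatroid on $\mathcal L$, let $P\subseteq\mathcal L$, and let $t\ge0$. One can adjoin an element $Z$ such that $H(Z)\le t$, $Z$ is a function of $P$, and $P$ is a function of $(Y,Z)$ for every $Y\subseteq\mathcal L$ with $H(P|Y)\le t$.
\end{lemma}

\begin{IEEEproof}
Set $H(Y\cup\{Z\})=\min\{H(Y)+t,\,H(Y\cup P)\}$ for $Y\subseteq\mathcal L$. The three properties and monotonicity follow directly. For submodularity, put $P^0=\emptyset$ and $P^1=P$. The extended function at $Y\subseteq\mathcal L\cup\{Z\}$ is the minimum over $e\in\{0,1\}$ of
\[
f(Y,e)=H\bigl((Y\setminus\{Z\})\cup P^e\bigr)+t\,(1-e)\,\mathbf 1[Z\in Y].
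\]
Both terms are submodular in $(Y,e)$, the first because $H$ is submodular and non-decreasing. Now apply
\[
f(Y,e)+f(Y',e')\ge f(Y\cup Y',e\vee e')+f(Y\cap Y',e\wedge e')
\]
with $e$ and $e'$ minimizing for $Y$ and $Y'$.
\end{IEEEproof}

Call $Z$ the $(P,t)$-extension. When $t=H(P)$, the element $Z$ and the set $P$ determine each other, and we call $Z$ a \emph{copy} of $P$.

\begin{IEEEproof}[Completion of Theorem~\ref{thm:LP}]
Given $h\in\Gamma$, start from the polymatroid
\[
H(V_\beta,X_\gamma)=h(\beta)+\sum_{i\in\gamma}h(i),\qquad\beta,\gamma\subseteq\N .
\]
Adjoin $X_0$ as a copy of $V_\N$, and $A_{[\alpha]}$ as a copy of $V_\alpha$. Let $B_{[\alpha]}$ be the $(V_\N,\,h(\N)-h(\alpha))$-extension, and let $C_i$ be the $(\{X_i,V_i\},\,h(i))$-extension. Let $C$ be a copy of $C_\N$, and use copies on all forwarding edges.

The sessions are independent, the rates and capacities are respected, and every message of the encoder is a function of $X$. By Lemma~\ref{lem:extension}, $C_i$ and either one of $X_i,V_i$ determine the other, while $(V_\alpha,B_{[\alpha]})$ determines $V_\N$. These are the only facts used to decode~\eqref{eq:code}. Deleting the auxiliary elements $V_i$ and $C_i$ leaves the required polymatroid.
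\end{IEEEproof}

\begin{IEEEproof}[Completion of Theorem~\ref{thm:original}]
Start from $V_\N$ with polymatroid $h$, together with independent elements $S_{[\alpha]}$ of rank $h(\alpha)$ for $\alpha\ne\N$. Adjoin $S$ as a copy of $V_\N$, and $B_{[\alpha]}$ as above. In type 2, let $W$ and $W''$ be the extensions with $P=V_\alpha\cup\{K\}$ and $P=V_{\alpha\cup\{i\}}$, respectively, with $t$ equal to the edge capacity. Every other edge is a copy of what it carries in the code of Theorem~\ref{thm:original}. By Lemma~\ref{lem:extension}, $W$ and either one of $V_\alpha,K$ determine the other, and $(W'',V_i)$ determines $V_\alpha$. All the encoding and decoding constraints follow.
\end{IEEEproof}

\end{document}
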